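# Optimal invariance principles for slices and multislices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus and Mossel proved that a harmonic multilinear polynomial of degree $d=o(\sqrt n)$ has nearly the same law on a slice as on the cube. We determine the optimal form of this theorem. With $\rho\asymp d/\sqrt{p(1-p)n}$, we improve the Lévy distance from $O(\rho^{1/4})$ to $O(\rho^{1/2})$, and the error for convex or smooth test functions from $O(\rho^{1/2})$ to $O(\rho)$. The bounds extend to every multislice, with constants independent of the alphabet, and we prove matching lower bounds. On the middle slice we also prove invariance beyond degree $\sqrt n$ under a Lindeberg condition. Without an extra condition, invariance fails there at degree of order $\sqrt n$, even for bounded functions. This answers two questions of Filmus and Mossel.

## 1. Introduction

### 1.1 Setting

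Let $\Sigma$ be a finite alphabet with at least two letters, and let $(k_a)_{a\in\Sigma}$ be positive integers with sum $n$. The *multislice* is the set of words in $\Sigma^n$ in which each letter $a$ occurs exactly $k_a$ times. Let $\nu$ be the uniform measure on it. Let $\mu$ be the product measure with marginals $p_a=k_a/n$.

An *$r$-junta* is a function of at most $r$ coordinates. A function has *degree at most $d$* if it is a sum of $d$-juntas. Write $x^{i\to a}$ for $x$ with its $i$th letter replaced by $a$. We call $f:\Sigma^n\to\mathbb R$ *harmonic* if, for every $x$,
$$\sum_{i=1}^n f(x^{i\to a})\quad\text{does not depend on }a .$$
Let $H_{\le d}$ be the space of harmonic functions of degree at most $d$.

For $\Sigma=\{0,1\}$, put $p=p_1$ and $\partial_i f(x)=f(x^{i\to1})-f(x^{i\to0})$. Harmonicity then says $\sum_i\partial_if=0$, so we recover the harmonic multilinear polynomials of [FM].

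Put
$$\kappa=\min_a k_a,\qquad \rho=d/\sqrt\kappa .$$
In the Boolean case $p(1-p)n\le\kappa\le2p(1-p)n$. We compare the two laws of $f$ through
$$\operatorname{err}_f(\varphi)=|\mathbb E_\nu\varphi(f)-\mathbb E_\mu\varphi(f)|,\qquad W(f)=\sup_{\varphi\ 1\text{-Lipschitz}}\operatorname{err}_f(\varphi),$$
and through the Lévy distance $L(f)$. This is the infimum of $\varepsilon>0$ such that, for all $t$,
$$\nu(f\le t-\varepsilon)-\varepsilon\le\mu(f\le t)\le\nu(f\le t+\varepsilon)+\varepsilon .$$
One always has $L(f)^2\le W(f)$. The letters $C,c$ denote positive absolute constants.

### 1.2 Previous results

Filmus, Kindler, Mossel and Wimmer [FKMW] proved an invariance principle on the Boolean slice for polynomials with low influences. Filmus and Mossel [FM] removed the influence assumption. For $\Sigma=\{0,1\}$, $p(1-p)n\ge3\log n$, $\rho$ below a small constant, and $f\in H_{\le d}$ with $\operatorname{Var}_\nu f=1$, their Theorem 4.6 and Corollary 4.7 give
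$$W(f)=O(\rho^{1/2}),\qquad L(f)=O(\rho^{1/4}).$$
Their Lemma 4.4 is a mean-square coupling estimate between nearby slices. For fixed $p\ne1/2$, they show that the two $L^2$ norms need not be comparable when $d\gg\sqrt n$. They ask whether the degree restriction is needed at $p=1/2$, and whether it is needed for bounded functions [FM, §4.2].

Braverman, Khot, Lifshitz and Minzer [BKLM] treat balanced multislices over a fixed alphabet. They take a permutation-invariant coupling $(X,Y)$ of $\nu$ and $\mu$ with $\Pr(X_i\ne Y_i)=O(n^{-1/2})$. For $f$ of degree $d$, their Lemma 1.6 gives
$$\mathbb E\big(f(X)-\mathbb E[f(X)\mid Y]\big)^2=O(d^{1/2}n^{-1/4})\,\|f\|_\nu^2 .$$
They extend $f$ by conditional expectation rather than harmonically, and describe their result as incomparable with [FM].

To my knowledge, these are the best previous bounds.

### 1.3 New results

**Theorem 1 (upper bounds).** Let $1\le d\le\sqrt\kappa/2$. Every function of degree at most $d$ on the multislice has a unique extension in $H_{\le d}$. There is a coupling $X\sim\nu$, $Y\sim\mu$ such that every $f\in H_{\le d}$ with $\operatorname{Var}_\nu f=1$ satisfies
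$$\big\|\mathbb E[f(X)\mid Y]-f(Y)\big\|_2\le53\rho,\qquad \big\|\mathbb E[f(Y)\mid X]-f(X)\big\|_2\le53\rho. \tag{1}$$
Every such $f$ also satisfies the following.

* **(a)** For every convex $\varphi$, with right derivative $\varphi'$,
$$\operatorname{err}_f(\varphi)\le53\rho\,\max\{\|\varphi'(f)\|_\nu,\|\varphi'(f)\|_\mu\}.$$
* **(b)** If $\varphi'$ is 1-Lipschitz, then $\operatorname{err}_f(\varphi)\le C\rho$.
* **(c)** $L(f)\le C\sqrt\rho$.
* **(d)** $\mathbb E(f(X)-f(Y))^2\le C\rho$. In particular $W(f)\le C\sqrt\rho$.
* **(e)** If $(\tilde X,\tilde Y)$ is any permutation-invariant coupling of $\nu$ and $\mu$ with $\Pr(\tilde Y_1\ne a\mid\tilde X_1=a)\le\eta$ for all $a$, then $\mathbb E(f(\tilde X)-f(\tilde Y))^2\le8(d\eta+\rho^2)$.

Parts (a)–(c) double the exponents of [FM], already on the middle Boolean slice. No logarithmic lower bound on $\kappa$ is needed. As an example, take $\varphi(t)=(|t|-1)^2=t^2-2|t|+1$ and $\|f\|_\nu=1$. Part (a) gives error $O(\rho)$, whereas [FM, Theorem 5.3] gives $O\big(\rho^{1/4}(p(1-p))^{-O(d)}\big)$.

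Conditional expectation minimizes mean-square error, so (e) improves the bound of [BKLM] from $O(d^{1/2}n^{-1/4})$ to $O(dn^{-1/2})$. Inequality (1) also shows that, for our coupling, the two ways of extending $f$ differ by only $O(\rho)$.

**Theorem 2 (matching lower bounds).** There is an absolute $\rho_0>0$ such that the following holds. For every multislice and every $d\ge1$ with $\rho\le\rho_0$, some $f\in H_{\le d}$ with $\operatorname{Var}_\nu f=1$ satisfies
$$W(f)\ge c\sqrt\rho,\qquad L(f)\ge c\sqrt\rho .$$
Moreover, $\operatorname{err}_f(\varphi)\ge c\rho$ for some convex 1-Lipschitz $\varphi$, and for some $\varphi$ with 1-Lipschitz derivative.

Thus (a)–(d) are optimal up to constants, jointly in all parameters. In particular, the rate of [FM] for *general* Lipschitz test functions cannot be improved. Taking $d=\lfloor\varepsilon\sqrt n\rfloor$ shows that the degree restriction is needed at $p=1/2$.

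On the middle slice one can nevertheless pass degree $\sqrt n$ when the derivatives are small. Define
$$\psi(t)=\min(t^2,|t|^3),\qquad \Lambda(f)=\frac1{\sqrt n}\sum_{i=1}^n\mathbb E_\mu\psi(\partial_if).$$

**Theorem 3 (beyond degree $\sqrt n$).** Let $\Sigma=\{0,1\}$ and $p=1/2$. Let $d\ge1$ be arbitrary, and let $f\in H_{\le d}$ have $\operatorname{Var}_\nu f=1$. If $\varphi\in C^3$ and $|\varphi''|,|\varphi'''|\le1$, then
$$\operatorname{err}_f(\varphi)\le C\Big(\frac dn+\Lambda(f)\Big).$$
Consequently $W(f)\le C(d/n+\Lambda(f))^{1/3}$.

We always have $\Lambda(f)\le4d/\sqrt n$, so this contains the $d=o(\sqrt n)$ theorem for the middle slice [FM, Theorem 1.2]. The extension is strict. For every $\alpha\in(1/2,2/3)$, §5.2 gives polynomials of degree $O(n^\alpha)$ with $\Lambda\to0$ and with all but $o(1)$ of their variance in degrees $(1+o(1))n^\alpha$.

Boundedness, in contrast, does not extend the degree range.

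**Theorem 4 (bounded functions).** Let $\Sigma=\{0,1\}$ and $p=1/2$. For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large even $n$, some harmonic $f:\{0,1\}^n\to[-1,1]$ of degree at most $\varepsilon\sqrt n$ has $L(f)\ge c_\varepsilon$.

*Remark.* Lévy distance cannot be replaced by CDF distance, which was asked in [FM, Question 4.8]. The harmonic function $f=2(x_1-\frac1n\sum_ix_i)$ takes the values $\pm1$ on the middle slice, while $\mu(f<-1)\to1/4$.

## 2. Reduction to juntas

Write $f=\sum_{T\subseteq[n]}f_T$ for the Efron–Stein decomposition under $\mu$ [O, §8.3]. Let $f^{=e}=\sum_{|T|=e}f_T$ be its level-$e$ part. For $\phi:\Sigma\to\mathbb R$ with $\sum_ap_a\phi(a)=0$, put
$$\Delta_\phi f(x)=\sum_i\sum_ap_a\phi(a)f(x^{i\to a}).$$
Then $f$ is harmonic if and only if all the $\Delta_\phi f$ vanish. Each $\Delta_\phi$ maps level $e$ to level $e-1$. Hence $H_{\le d}=\bigoplus_{e\le d}H_e$, where $H_e$ is the space of harmonic functions of level $e$. The symmetric group $S_n$ acts on each $H_e$ by permuting coordinates.

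**Lemma 5.** Let $e\ge1$, and let $B\subseteq[n]$ have $|B|>n-e$. If $f\in H_e$ is invariant under permutations of $B$, then $f=0$.

*Proof.* Fix mean-zero functions $\phi_1,\dots,\phi_e$. For distinct indices put
$$c(i_1,\dots,i_e)=\mathbb E_\mu\Big[f\prod_j\phi_j(x_{i_j})\Big].$$
It suffices to show that all these numbers vanish. Pair $\Delta_{\phi_j}f=0$ with $\prod_{l\ne j}\phi_l(x_{i_l})$. This shows that $c$ sums to zero when $i_j$ ranges over all values distinct from the other indices.

Induct on the number $t$ of indices in $B$. The case $t=0$ is vacuous. If $t\ge1$, sum over an index that lies in $B$. The sum consists of $|B|-t+1\ge1$ copies of $c(i_1,\dots,i_e)$, together with terms having $t-1$ indices in $B$. The latter vanish by induction. ∎

Apply the lemma with $B=[n]$ to the symmetrization of $f^{=e}$. It follows that $\mathbb E_\nu f=\mathbb E_\mu f$ for every harmonic $f$.

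The next lemma is what makes our constants independent of the alphabet. Special vectors in Specht modules were used for a related purpose in [ABSS], namely to bound singular values of random walks on balanced multislices.

**Lemma 6 (junta principle).** Let $Q$ be an $S_n$-invariant quadratic form on $H_{\le d}$. If $Q(g)\ge0$ for every $2d$-junta $g\in H_{\le d}$, then $Q\ge0$ on $H_{\le d}$.

*Proof.* We use the following standard facts [S, Chapter 2]. Every irreducible real representation of $S_n$ is a Specht module $S^\lambda$. It contains:

* a nonzero vector fixed by all permutations of a set of size $\lambda_1$ (by Frobenius reciprocity, since $S^\lambda$ occurs in the permutation module $M^\lambda$);
* a nonzero vector that changes sign under every transposition within a block of a certain partition of $[n]$ into $\lambda_1$ blocks, called columns (a polytabloid).

Write $Q(f)=\langle Af,f\rangle_\mu$, where $A$ is self-adjoint and commutes with $S_n$. Suppose $A$ has a negative eigenvalue. Its eigenspace contains an irreducible subrepresentation $\mathcal U\cong S^\lambda$. We obtain a contradiction by finding a nonzero $2d$-junta in $\mathcal U$.

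Let $e\le d$ be the largest degree of a function in $\mathcal U$. If $e=0$ we are done. Otherwise $f\mapsto f^{=e}$ is nonzero and equivariant on $\mathcal U$, hence injective. The first fact and Lemma 5 give $\lambda_1\le n-e$.

Let $g\in\mathcal U$ be the vector supplied by the second fact. If $T$ omits two elements of one column, their transposition both fixes and negates $g_T$, so $g_T=0$. Thus $g_T\ne0$ implies
$$|T|\ge n-\lambda_1\ge e\ge|T|.$$
Equality holds throughout, so $T$ omits exactly one element of each column. Therefore $g$ depends only on the columns of size at least two. Their total size is at most $2(n-\lambda_1)=2e$. ∎

## 3. Proof of Theorem 1

Throughout this section $r=2d\le\sqrt\kappa$, and $x'$ denotes the first $r$ letters of a word $x$. By symmetry, when applying Lemma 6 it suffices to consider functions of $x'$.

### 3.1 Norms and harmonic extension

Write $m^{\underline j}=m(m-1)\cdots(m-j+1)$. If $z\in\Sigma^r$ has letter counts $r_a$, then
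$$\frac{\nu(x'=z)}{\mu(x'=z)}=\frac{n^r}{n^{\underline r}}\prod_a\frac{k_a^{\underline{r_a}}}{k_a^{r_a}}.$$
This ratio is at least $1-r^2/(2\kappa)$. Since $n\ge2\kappa$, it is at most $(1-r^2/(2n))^{-1}\le1+r^2/(2\kappa)$. Lemma 6 therefore gives, for all $f\in H_{\le d}$,
$$\big|\|f\|_\nu^2-\|f\|_\mu^2\big|\le2\rho^2\|f\|_\mu^2,\qquad\text{and hence}\qquad\|f\|_\mu^2\le2\|f\|_\nu^2. \tag{2}$$
In particular, harmonic extensions are unique.

For existence we adapt Blekherman's argument, as presented in [FM]. Level $e$ is spanned by $H_e$ and the functions
$$\Delta_\phi^*h=h\sum_{i\notin T}\phi(x_i),\qquad h=h_T,\quad|T|=e-1 .$$
On the multislice $\sum_i\phi(x_i)=0$. There, such a function equals the $(e-1)$-junta $-h\sum_{i\in T}\phi(x_i)$. Induction on $e$ gives the extension.

### 3.2 The coupling

Put $\zeta=\kappa^{-1/2}\le1/2$. Let $N=(N_a)$ be multinomial with parameters $n$ and $(p_a)$, and set
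$$M_a=\min\{N_a,\ k_a-\lceil\zeta k_a\rceil\}.$$
Since $\zeta k_a\ge1$, we have $\lceil\zeta k_a\rceil\le2\zeta k_a\le k_a$.

Given $N$, let $Z\in(\Sigma\cup\{*\})^n$ be uniform among words with exactly $M_a$ copies of each letter $a$. It has at least $\zeta n$ stars. Fill the stars uniformly at random in two conditionally independent ways, obtaining a word $X$ with counts $(k_a)$ and a word $Y$ with counts $(N_a)$.

The coupling is permutation-invariant, $Y\sim\mu$, and $X\sim\nu$ is independent of $N$. It erases more letters than necessary, which keeps the law of a refilled letter comparable to $(p_a)$.

Define
$$\epsilon_a=2\zeta+\frac{|N_a-k_a|}{k_a},\qquad\bar\epsilon=\zeta^{-1}\sum_bp_b\epsilon_b^2,\qquad\Pi_x=\sum_{i\le r}\epsilon_{x_i}.$$
Let $\mathcal B$ be the event that $Z'$ contains a star. Let $(U,V)$ be either $(X,Y)$ or $(Y,X)$. We claim that
$$\Pr(\mathcal B\mid U,N)\le\Pi_U, \tag{3}$$
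$$\mathbb E[\Pi_V\mid Z,U,N]\le\Pi_U+r\bar\epsilon, \tag{4}$$
$$\mathbb E[\Pi_U^2\mid U']\le(5r\zeta)^2,\qquad\mathbb E[\bar\epsilon^{\,2}\mid U']\le(25\zeta)^2. \tag{5}$$

*Proof of (3).* Given $(X,N)$, a position carrying $a$ is starred with probability $1-M_a/k_a\le\epsilon_a$. Given $(Y,N)$, the probability is $1-M_a/N_a$. Either this is zero, or
$$\frac{M_a}{N_a}\ge\frac{1-2\zeta}{1+|N_a-k_a|/k_a}\ge1-\epsilon_a .$$
Now take a union bound.

*Proof of (4).* If $Z_j\ne*$ then $V_j=U_j$. Both $k_b-M_b$ and $N_b-M_b$ are at most $\epsilon_bk_b$. So a given star is filled with $b$ with probability at most $\epsilon_bk_b/(\zeta n)=p_b\epsilon_b/\zeta$.

*Proof of (5).* A binomial variable with mean at most $k_a$ has fourth central moment at most $3k_a^2+k_a\le4k_a^2$. Conditioning on $X'$ does not affect $N$. Conditioned on $Y'$, the variable $N_a-k_a$ is a centered binomial plus a constant of absolute value at most $r\le\sqrt{k_a}$. In both cases the conditional $L^4$ norm of $\epsilon_a$ is at most $(3+\sqrt2)\zeta\le5\zeta$. Minkowski's inequality gives (5).

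### 3.3 Proof of (1)

Let $g\in H_{\le d}$ depend only on the first $r$ letters. Then $g(U)=g(V)$ outside $\mathcal B$. Conditional Cauchy–Schwarz, followed by (3), (4) and (5), gives
$$\begin{aligned}
\mathbb E\big(\mathbb E[g(U)-g(V)\mid V,N]\big)^2
&\le\mathbb E\big[\Pi_V\mathbf 1_{\mathcal B}\,(g(U)-g(V))^2\big]\\
&\le2\,\mathbb E\big[g(V)^2\Pi_V^2\big]+2\,\mathbb E\big[g(U)^2\,\Pi_U(\Pi_U+r\bar\epsilon)\big]\\
&\le r^2\zeta^2\big(50\,\mathbb Eg(V)^2+300\,\mathbb Eg(U)^2\big).
\end{aligned}$$
By (2) and $r\zeta=2\rho$, this is at most $2800\rho^2\|g\|_\nu^2$. Dropping $N$ from the conditioning can only decrease the left side. So the invariant quadratic form
$$Q(f)=(53\rho)^2\|f\|_\nu^2-\big\|\mathbb E[f(U)\mid V]-f(V)\big\|_2^2$$
is nonnegative on harmonic $2d$-juntas of degree at most $d$. By Lemma 6 it is nonnegative on $H_{\le d}$. Applying this to $f-\mathbb E_\nu f$ proves (1).

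### 3.4 Proof of (a)–(e)

We may assume that $f$ has mean zero. Put $F=f(X)$ and $G=f(Y)$, so that $\|F\|_2=1$ and $\|G\|_2\le\sqrt2$.

**(a)** By convexity and (1),
$$\mathbb E\varphi(F)-\mathbb E\varphi(G)\ge\mathbb E\big[\varphi'(G)\,(\mathbb E[F\mid Y]-G)\big]\ge-53\rho\|\varphi'(G)\|_2 .$$
Exchange the roles of $X$ and $Y$ for the other direction.

**(b)** The means agree, so we may subtract a linear function and assume $\varphi'(0)=0$. Apply (a) to the convex functions $\varphi(t)+t^2/2$ and $t^2/2$. Their derivatives are at most $2|t|$ in absolute value.

**(c)** Put $\delta=\sup_t|\mathbb E(t-F)_+-\mathbb E(t-G)_+|$. Since $\mathbb E(t-F)_+=\int_{-\infty}^t\Pr(F\le s)\,ds$,
$$\varepsilon\Pr(F\le t)\le\int_t^{t+\varepsilon}\Pr(F\le s)\,ds\le\varepsilon\Pr(G\le t+\varepsilon)+2\delta .$$
The same holds with $F$ and $G$ exchanged. Hence
$$L(f)\le\sqrt{2\delta}. \tag{6}$$
By (a), $\delta\le53\rho$.

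**(d)** By (1),
$$\mathbb E(F-G)^2=\mathbb E\big[F(F-\mathbb E[G\mid X])\big]+\mathbb E\big[G(G-\mathbb E[F\mid Y])\big]\le53(1+\sqrt2)\rho .$$

**(e)** Let $\mathcal D=\{\tilde X'\ne\tilde Y'\}$. By symmetry, $\Pr(\tilde Y_i\ne\tilde X_i\mid\tilde X)$ depends only on $\tilde X_i$. Hence $\Pr(\mathcal D\mid\tilde X)\le r\eta$. If $g\in H_{\le d}$ depends only on the first $r$ letters, then
$$\mathbb E[g(\tilde Y)^2\mathbf 1_{\mathcal D}]=\mathbb E[g(\tilde X)^2\mathbf 1_{\mathcal D}]+\|g\|_\mu^2-\|g\|_\nu^2 .$$
Together with (2), this gives $\mathbb E(g(\tilde X)-g(\tilde Y))^2\le(4r\eta+8\rho^2)\|g\|_\nu^2$. Apply Lemma 6. ∎

## 4. Proof of Theorem 2

We first record some facts about the Boolean case, which are also used in §5. Let $\nu_\ell$ be the uniform measure on the slice of weight $\ell$. A harmonic polynomial is invariant under $x\mapsto x+t\mathbf 1$, so $f^{=e}$ is its ordinary homogeneous part of degree $e$. Harmonic multilinear polynomials have degree at most $n/2$. By [FM, Theorem 3.10 and Lemma 3.12], the parts $f^{=e}$ are orthogonal under every $\nu_\ell$, and
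$$\|f^{=e}\|_{\nu_\ell}^2=\frac{\ell^{\underline e}\,(n-\ell)^{\underline e}}{n^{\underline{2e}}\,(p(1-p))^e}\,\|f^{=e}\|_\mu^2 . \tag{7}$$

It suffices to prove Theorem 2 for the Boolean slice of weight $k=\kappa\le n/2$. Indeed, let $a$ be a least frequent letter. The map $x\mapsto(\mathbf 1_{x_i=a})_i$ sends $\nu$ and $\mu$ to their Boolean counterparts. Composing a Boolean-domain function with this map preserves harmonicity and does not increase degree.

We construct a polynomial that takes values in a lattice on the slice, but often lies far from that lattice on the cube. The construction is modelled on Talagrand's random DNF [T].

**Construction.** Put $\tau=1/(4\rho)$ and $q=\tau/\binom kd$. Then $q\le1$, since $\tau\le\sqrt k\le\binom kd$. Let $(\xi_T)_{|T|=d}$ be independent Bernoulli$(q)$ variables, and set
$$g(x)=\sum_{|T|=d}(\xi_T-q)\prod_{i\in T}x_i .$$
The expectation of $\|g\|_\nu^2$ is $\binom kdq(1-q)\le\tau$. Fix an outcome with $\|g\|_\nu^2\le\tau$. Let $f\in H_{\le d}$ agree with $g$ on the slice.

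Put $R_\ell=\ell^{\underline d}/k^{\underline d}$. On the slice of weight $\ell$, $g$ takes values in $\mathbb Z-\tau R_\ell$. In particular $f\in\mathbb Z-\tau$ under $\nu$.

For $\ell\in I=[k+\sqrt k,\ k+2\sqrt k]$ and $\rho_0$ small,
$$1+\rho\le R_\ell=\prod_{j<d}\Big(1+\frac{\ell-k}{k-j}\Big)\le\exp\Big(\frac{2\rho}{1-\rho}\Big)\le1+3\rho .$$
Thus $\tau(R_\ell-1)\in[1/4,3/4]$. On these slices, $g$ is at distance at least $1/4$ from $\mathbb Z-\tau$.

**Comparison of $f$ and $g$.** Let $y$ have weight $\ell\in I$. Average the identity $g(x)=f(x)$ over all $x\le y$ of weight $k$. A monomial of degree $e$ averages to $k^{\underline e}/\ell^{\underline e}$ times its value at $y$. Hence
$$g(y)=\sum_{e\le d}R_\ell\frac{k^{\underline e}}{\ell^{\underline e}}\,f^{=e}(y).$$
The coefficients lie in $[1,R_\ell]$, so orthogonality gives $\|g-f\|_{\nu_\ell}\le3\rho\|f\|_{\nu_\ell}$. Writing $S=\sum_ix_i$ and using (2),
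$$\mathbb E_\mu\big[(g-f)^2\mathbf 1_{S\in I}\big]\le9\rho^2\|f\|_\mu^2\le18\rho^2\tau\le5\rho .$$

Under $\mu$, $S$ has mean $k\ge\rho_0^{-2}$ and variance in $[k/2,k]$. The Berry–Esseen theorem gives $\mu(S\in I)\ge4c_0$ for an absolute $c_0>0$. By Markov's inequality, for small $\rho_0$,
$$\mu\big(\operatorname{dist}(f,\mathbb Z-\tau)\ge1/8\big)\ge2c_0 .$$
In particular $f$ is not constant, so $0<\operatorname{Var}_\nu f\le\tau$ by (2).

**The four bounds.** Normalize $f$ to have mean zero and $\nu$-variance one. Let $F$ and $G$ have its laws under $\nu$ and $\mu$. Then $F$ lies in a set $\mathcal L=b+h\mathbb Z$ with $h\ge\tau^{-1/2}=2\sqrt\rho$, while
$$\Pr\big(\operatorname{dist}(G,\mathcal L)\ge h/8\big)\ge2c_0 .$$

The test function $\operatorname{dist}(\cdot,\mathcal L)$ gives $W(f)\ge c\sqrt\rho$. The test function $(h/2\pi)^2\big(1-\cos(2\pi(t-b)/h)\big)$ has 1-Lipschitz derivative and gives error at least $c\rho$.

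For the Lévy distance, use $\mathbb EG^2\le2$ to choose an absolute $R$ with $\Pr(|G|>R)\le c_0$. At most $2R/h+2$ gaps of $\mathcal L$ meet $[-R,R]$. Hence some $u\in\mathcal L$ satisfies
$$\Pr\big(u+h/8\le G\le u+7h/8\big)\ge c\min(h,1).$$
If $L(f)<\varepsilon<h/8$, then
$$\Pr(G\le u+7h/8)\le\Pr(F\le u)+\varepsilon\le\Pr(G\le u+\varepsilon)+2\varepsilon ,$$
so the preceding probability is at most $2\varepsilon$. Therefore $L(f)\ge c\sqrt\rho$.

Finally, (6) shows that some convex 1-Lipschitz function $s\mapsto(t-s)_+$ gives error at least $c\rho$. ∎

## 5. Beyond degree $\sqrt n$

### 5.1 Proof of Theorem 3

Write $n=2k$. As before, we may assume $\mathbb E_\nu f=0$ and $\varphi'(0)=0$, so that $|\varphi'(t)|\le|t|$.

By (7), each $\|f^{=e}\|_{\nu_\ell}$ is largest at $\ell=k$. In particular $\|f\|_\mu\le1$. This gives the bound stated in the introduction:
$$\sqrt n\,\Lambda(f)\le\sum_i\|\partial_if\|_\mu^2=4\sum_ee\|f^{=e}\|_\mu^2\le4d .$$

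Let $\mathcal Ef=\sum_ix_i\partial_if=\sum_eef^{=e}$, and define
$$a_\ell=\mathbb E_{\nu_\ell}\varphi(f),\qquad J_\ell=\mathbb E_{\nu_\ell}[\varphi'(f)\,\mathcal Ef].$$
By Cauchy–Schwarz and orthogonality, $|J_\ell|\le d$ for all $\ell$.

Following [FM], take a uniformly random maximal chain $X_0<X_1<\dots<X_n$ in the cube. Put $D_\ell=f(X_{\ell+1})-f(X_\ell)$. Then
$$\mathbb E[D_\ell\mid X_{\ell+1}]=\frac{\mathcal Ef(X_{\ell+1})}{\ell+1},\qquad\mathbb E[D_\ell\mid X_\ell]=-\frac{\mathcal Ef(X_\ell)}{n-\ell},$$
where the second identity uses harmonicity. The trapezoid rule gives
$$\Big|\varphi(v)-\varphi(u)-\tfrac12\big(\varphi'(u)+\varphi'(v)\big)(v-u)\Big|\le\psi(v-u).$$
Consequently
$$\Big|a_{\ell+1}-a_\ell-\frac12\Big(\frac{J_{\ell+1}}{\ell+1}-\frac{J_\ell}{n-\ell}\Big)\Big|\le\mathbb E\psi(D_\ell).$$

Sum over $k\le\ell<s$. For $k<\ell<s$, the coefficient of $J_\ell$ is $\frac12\big(\frac1\ell-\frac1{n-\ell}\big)=-\frac{\ell-k}{\ell(n-\ell)}$. This near-cancellation is special to the middle slice. We obtain
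$$|a_s-a_k|\le\frac dk+\frac{d\,(s-k)^2}{k(n-s+1)}+\sum_{k\le\ell<s}\mathbb E\psi(D_\ell). \tag{8}$$

Now $\mathbb E_\mu\varphi(f)=\mathbb Ea_S$, where $S\sim\operatorname{Bin}(n,1/2)$. We average (8) over the event $S>k$.

The first two terms contribute $O(d/n)$. For $S\le3n/4$ use $\operatorname{Var}S=n/4$, and for the rest use $\Pr(S>3n/4)\le e^{-n/8}$.

For the last term let $S'\sim\operatorname{Bin}(n-1,1/2)$ be independent of the chain. By log-concavity, $\Pr(S'\ge\ell)/\Pr(S'=\ell)$ is nonincreasing in $\ell$. At $\ell=k$ it is $O(\sqrt n)$. So for $\ell\ge k$,
$$\Pr(S>\ell)\le\Pr(S'\ge\ell)\le C\sqrt n\,\Pr(S'=\ell).$$
The pair $(X_{S'},X_{S'+1})$ is a uniformly random edge of the cube. The last term of (8) therefore contributes at most $C\sqrt n\,\mathbb E\psi(D_{S'})=C\Lambda(f)$.

The event $S<k$ is handled by replacing $f(x)$ with $f(\mathbf 1-x)$. This proves the first claim.

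For the second claim put $\varepsilon=d/n+\Lambda(f)$. Since $W(f)\le2$, we may assume $\varepsilon\le1$. Mollifying a 1-Lipschitz function at scale $s\le1$ changes it by $O(s)$, and makes its second and third derivatives $O(s^{-2})$. Hence $W(f)\le C(s+\varepsilon s^{-2})$. Take $s=\varepsilon^{1/3}$. ∎

### 5.2 Examples of degree $n^\alpha$

Fix $\alpha\in(1/2,2/3)$. Put $\theta=n^{(\alpha-1)/2}$, $d=\lceil2n^\alpha\rceil$ and $y_j=2x_j-1$. Consider
$$g=\sin\Big(\theta\sum_j(-1)^jy_j\Big)=\operatorname{Im}\prod_j\big(\cos\theta+\mathrm i(-1)^jy_j\sin\theta\big).$$
For odd $e$ we have $\|g^{=e}\|_\mu^2=\Pr(\operatorname{Bin}(n,\sin^2\theta)=e)$, and the even levels vanish. So $\operatorname{Var}_\mu g\to1/2$, the variance is concentrated on levels $(1+o(1))n^\alpha$, and $\|g^{>d}\|_\mu^2\le e^{-cd}$.

Let $\Delta=\sum_j\partial/\partial y_j$. Differentiating the product gives $\Delta g=\sin^2\theta\,(\sum_jy_j)\,g$ on the cube. Hence $\|\Delta g\|_\mu^2\le n\theta^4$.

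On level $e$ one has $\Delta\Delta^*-\Delta^*\Delta=(n-2e)\,\mathrm{Id}$. So on levels at most $d$, the nonzero singular values of $\Delta$ are at least $\sqrt{n-2d}$. Let $f$ be the orthogonal projection of $g$ onto $H_{\le d}$ in $L^2(\mu)$. Then $\|g^{\le d}-f\|_\mu^2=O(\theta^4)$, and so
$$\sum_j\|\partial_j(f-g)\|_\mu^2=O(d\theta^4+ne^{-cd})=O(n\theta^6).$$
Since $|\partial_jg|\le2\theta$ and $\psi(u+v)\le8(|u|^3+v^2)$, we get
$$\Lambda(f)=O(\sqrt n\,\theta^3)=O(n^{3\alpha/2-1})=o(1).$$
By (7), $\|f^{=e}\|_\nu^2=(1+O(d/n))\|f^{=e}\|_\mu^2$ for $e\le d$. After normalization, $f$ has the properties claimed after Theorem 3.

## 6. Proof of Theorem 4

We may assume that $\varepsilon$ is small. We use $\pm1$ coordinates, which does not affect harmonicity. Put
$$m=\lfloor\varepsilon\sqrt n\rfloor,\qquad n'=n-m,\qquad\delta=m/\sqrt{n'},$$
so that $\delta\to\varepsilon$. Write points as $(x,z)\in\{\pm1\}^m\times\{\pm1\}^{n'}$, and let $\bar z$ be the average of the coordinates of $z$. For a univariate polynomial, $\|\cdot\|_\infty$ is the supremum norm on $[-1,1]$. All implied constants are absolute.

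We first build a bounded complex-valued harmonic polynomial. Let $\theta$ be Gaussian with mean $\theta_0=\pi/30$ and variance $1/(16m)$. Define
$$P_x(t)=\mathbb E_\theta\prod_{j=1}^m\big(\cos\theta+\mathrm i(x_j-t)\sin\theta\big).$$

**Step 1: $\|P_x\|_\infty\le\sqrt2$.** Fix $t\in[-1,1]$. Let $y_j=x_j-t$, and let $\beta\in[-2,2]$ be the average of the $y_j$. The average of $y_j^2$ is at most $1+\beta^2$.

The product is a trigonometric polynomial in $\theta$. We may therefore shift the Gaussian integral to the line $\theta=u+\mathrm iv$ with $v=\beta/16$. For real $y$,
$$|\cos\theta+\mathrm iy\sin\theta|^2=\cosh2v-y\sinh2v+(y^2-1)(\sin^2u+\sinh^2v).$$
Since $|v|\le1/8$, we have $6\sinh^2v\le7v^2$. The average of the last display over $y=y_1,\dots,y_m$ is thus at most
$$1+(2+\beta^2)\sinh^2v-2\beta v+\beta^2u^2\le1-\tfrac{25}{256}\beta^2+\beta^2u^2 .$$
On the shifted line, the Gaussian density has modulus $\sqrt{8m/\pi}\,e^{-8m(u-\theta_0)^2+8mv^2}$. By the AM–GM inequality,
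$$|P_x(t)|\le\sqrt{8m/\pi}\int\exp\Big(\frac m2\Big(\beta^2u^2-\frac9{256}\beta^2\Big)-8m(u-\theta_0)^2\Big)\,du .$$
We have $\beta^2u^2\le2\theta_0^2\beta^2+8(u-\theta_0)^2$ and $2\theta_0^2<9/256$. So the exponent is at most $-4m(u-\theta_0)^2$, which gives $|P_x(t)|\le\sqrt2$.

**Step 2: a bounded harmonic polynomial.** Write $P_x(t)=\sum_jc_j(x)t^j$. Each $c_j$ is multilinear of degree at most $m-j$. Let $K_j(z)$ be the average of all squarefree monomials of degree $j$ in $z$. Set
$$h(x,z)=\sum_jc_j(x)K_j(z).$$
The sum of all partial derivatives sends $c_j$ to $-(j+1)c_{j+1}$, and sends $K_j$ to $jK_{j-1}$. So $h$ is harmonic and has degree at most $m$.

On the cube, $h(x,z)=Q_x(\bar z)$ for a univariate polynomial $Q_x$ of degree at most $m$. If the $z_j$ are independent with mean $t$, then $\mathbb EQ_x(\bar z)=P_x(t)$ and $\operatorname{Var}\bar z=(1-t^2)/n'$.

Let $Q$ be any complex polynomial of degree at most $m$. Markov's inequality gives $\|Q'\|_\infty\le m^2\|Q\|_\infty$. Bernstein's inequality gives $\big|\frac{d^2}{d\phi^2}Q(\cos\phi)\big|\le m^2\|Q\|_\infty$ (see [BE, §5.1] for both). Together they give $(1-u^2)|Q''(u)|\le2m^2\|Q\|_\infty$.

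Let $|s|\le1$ and $|t|<1$. For $u$ strictly between $s$ and $t$, concavity of $1-u^2$ gives $|s-u|/(1-u^2)\le|s-t|/(1-t^2)$. Taylor's formula now yields
$$|Q(s)-Q(t)-Q'(t)(s-t)|\le2m^2\|Q\|_\infty\frac{(s-t)^2}{1-t^2}. \tag{9}$$
Take $Q=Q_x$ and $s=\bar z$, and average. This gives $\|P_x-Q_x\|_\infty\le2\delta^2\|Q_x\|_\infty$. For $\delta\le1/2$, Step 1 then shows that, on the whole cube,
$$|h|\le3,\qquad|h(x,z)-P_x(\bar z)|\le6\delta^2. \tag{10}$$

**Step 3: the two laws of $h$ differ.** Put $\sigma=\sum_jx_j$ and $\omega=\sin\theta_0\cos\theta_0$. Direct computation gives
$$A:=P_x(0)=e^{\mathrm i\theta_0\sigma-\sigma^2/(32m)}$$
and
$$P_x'(0)=-\mathbb E_\theta\big[e^{\mathrm i\theta\sigma}(\mathrm im\sin\theta\cos\theta+\sigma\sin^2\theta)\big]=-\mathrm im\omega A+O(\sqrt m+|\sigma|).$$
By (9) applied to $P_x$, and by (10),
$$h=A+P_x'(0)\bar z+O(\delta^2+m^2\bar z^2).$$
The number $A$ lies in $\Gamma=\{w\in\mathbb C:w^{30}\in\mathbb R\}$, which is a union of 30 lines through the origin.

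On the middle slice, $m|\bar z|=m|\sigma|/n'\le\delta^2$. Hence $\operatorname{dist}(h,\Gamma)=O(\delta^2)$ everywhere on the slice.

Under $\mu$, the event $\{|\sigma|\le\sqrt m,\ 1\le\sqrt{n'}\,\bar z\le2\}$ has probability at least $c$ for large $n$. On this event $|A|\ge1/2$, $m\bar z\in[\delta,2\delta]$, and
$$h=A(1-\mathrm i\omega m\bar z)+O(\delta^2)+o(1).$$
For small $\delta$, the line of $\Gamma$ nearest to the main term is the line through $A$. Its distance from the main term is $|A|\omega m\bar z\ge\omega\delta/2$. So for $\varepsilon$ small and all large $n$,
$$\mathbb E_\mu\operatorname{dist}(h,\Gamma)-\mathbb E_\nu\operatorname{dist}(h,\Gamma)\ge c\varepsilon . \tag{11}$$

**Step 4: a real-valued example.** For $|w|=1$, the function $f_w=\operatorname{Re}(wh)/3$ is harmonic, has degree at most $m$, and takes values in $[-1,1]$.

Suppose that $\sup_wL(f_w)\to0$ along some sequence of $n$. Since $|h|\le3$, we can pass to a subsequence along which the laws of $h$ under $\nu$ and under $\mu$ both converge weakly. The two limits have the same one-dimensional projections, so they are equal by the Cramér–Wold theorem. This contradicts (11). Hence $\liminf_n\sup_wL(f_w)>0$. ∎
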